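\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{Q^{\vee}}
\newcommand{\cwl}{\Lambda^{\vee}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\ar}{\widetilde{\Phi}}
\newcommand{\ac}{A_{\circ}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\park}{\mathsf{Park}_{\Phi}}
\newcommand{\shi}{\mathsf{Shi}^{(k)}}
\newcommand{\cat}{\mathsf{Cat}^{(k)}}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Zeta maps beyond the Fu\ss-Catalan level}
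\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with Weyl group $W$, coroot lattice $\Q$ and Coxeter number $h$. Thiel's zeta map is a $W$-set isomorphism from $\Q/p\Q$ to a set of nonnesting parking functions, defined when $p=mh+1$. We replace $m$ by one parameter for each affine simple root and obtain a uniform zeta map for every $\Phi$ and every positive integer $p$.

When conjugate roots carry equal parameters, the parking functions are the regions of a hyperplane arrangement. Such parameters reach every $p$ prime to $h$ in all types that are not simply laced, and every $p$ in type $C$. For other parameters the parking functions are built from a distinguished set of geometric chains of order filters.
\end{abstract}

\maketitle

\section{Introduction}
This article removes the restriction $p=mh+1$ from the uniform zeta map of Thiel \cite{Thi}. Throughout, $\Phi$ is an irreducible crystallographic root system of rank $r$, with Weyl group $W$, coroot lattice $\Q$ and Coxeter number $h$.

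\subsection{The Anderson map and the zeta map}
For $p$ prime to $h$, Thiel gave a bijection from the $p$-stable elements of the affine Weyl group to the finite torus $\Q/p\Q$. It generalises the \defn{Anderson map} of Gorsky, Mazin and Vazirani \cite{GMV}. For $p=mh+1$ he derived from it the \defn{zeta map}, a $W$-set isomorphism
\[\zeta:\Q/(mh+1)\Q\to\park^{(m)}\]
onto the nonnesting parking functions of \cite{ARR,Rho}. These label the regions of the $m$-Shi arrangement. He left open whether there is a uniform zeta map for other $p$ \cite[Section 14]{Thi}.

In type $A$ the sweep map plays this role. It is bijective by Thomas and Williams \cite{TW}, and so is its labelled version by McCammond, Thomas and Williams \cite{MTW}. Sulzgruber and Thiel \cite{ST} describe $\zeta$ by lattice paths in types $B$, $C$ and $D$ for $p=h+1$.

\subsection{Beyond $p=mh+1$}
Let $\alpha_0,\ldots,\alpha_r$ be the affine simple roots and $c_0,\ldots,c_r$ their marks, so that $\sum c_i=h$. A \defn{parameter} consists of a vector $k=(k_0,\ldots,k_r)$ of nonnegative integers and a sign $\eps=\pm1$ such that
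\[p:=\eps+c_0k_0+c_1k_1+\cdots+c_rk_r\geq1.\]
We suppress $\eps$ from the notation. To a parameter we attach a $W$-set $T_k$ with $p^r$ elements. It is canonically isomorphic to $\Q/p\Q$ whenever $p$ is prime to $h$. The setting of \cite{Thi} is $k=(m,\ldots,m)$ and $\eps=1$.

\subsection{The arrangement level}
Call $k$ \defn{invariant} if it extends to a function on affine roots that is invariant under the affine Weyl group. It then defines a Shi arrangement $\shi$ and a Catalan arrangement $\cat$. We define a $W$-set $\park^{(k)}$ in terms of the dominant regions of $\cat$ and their walls alone. An \defn{$\eps$-region} is any region if $\eps=1$ and a bounded region if $\eps=-1$.

\begin{theorem}\label{main}
Let $k$ be invariant. There are uniformly defined bijections
\[\{\eps\text{-regions of }\shi\}\xrightarrow{\ \A_k\ }T_k\xrightarrow{\ \zeta_k\ }\park^{(k)},\]
and $\zeta_k$ is an isomorphism of $W$-sets. For $k=(m,\ldots,m)$ with $m\geq1$ and $\eps=1$, they are the Anderson map and the zeta map of \cite{Thi}.
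\end{theorem}

\begin{corollary}\label{range}
The $W$-set $\Q/p\Q$ is the source of a zeta map as in Theorem \ref{main} in the following cases:
\begin{center}
\begin{tabular}{c|c|c|c}
$B_n$ & $C_n$ & $F_4$ & $G_2$\\\hline
$p$ odd & all $p$ & $p\equiv\pm1\pmod 6$ & $p\not\equiv0\pmod 3$
\end{tabular}
\end{center}
In particular this holds for all $p$ prime to $h$ when $\Phi$ is not simply laced. For odd $p$, the map of type $B_n$ is also an isomorphism of $W(D_n)$-sets defined on the torus of type $D_n$.
\end{corollary}

The closest earlier result is due to Panyushev \cite{PanS}. He matched dominant regions with lattice points of a simplex, for both signs, when $k$ is $1$ on short roots and $0$ on long roots. Abe and Terao \cite{AT} counted the regions of $\shi$ for positive $k$ depending only on root length, using freeness. Theorem \ref{main} gives a bijective proof of that count. For constant $k$, the correspondence between regions and simplices goes back to Shi \cite{Shi}, Cellini and Papi \cite{CP}, Sommers \cite{Som}, Athanasiadis \cite{Ath}, and Athanasiadis and Tzanaki \cite{ATz}.

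\subsection{The rational level in all types}
In simply laced types of rank at least two, an invariant parameter is constant. To reach the remaining values of $p$ we drop invariance. We then build $\park^{(k)}$ from those geometric chains of order filters that are \defn{$k$-admissible}.

\begin{theorem}\label{all}
For every $\Phi$ and every $k\in\N^{r+1}$, with $\eps=1$, there is a uniformly defined $W$-set isomorphism $\zeta_k:T_k\to\park^{(k)}$. For invariant $k$ it is the map of Theorem \ref{main}. For every $p\geq1$ there is a $k$ with $T_k=\Q/p\Q$.
\end{theorem}

This model is less intrinsic than that of Theorem \ref{main}, because admissibility is read from the minimal alcove of a region.

\subsection{The sweep map}
Our maps depend on $k$ and not only on $p$, and we do not claim that they specialise to the sweep map. A uniform candidate for that purpose is Sulzgruber's \defn{rational Shi tableau}. He proved that it determines a dominant $p$-stable element in type $A$, and conjectured this in all types \cite{Sul}. We do not settle the conjecture. We prove it in all types for $p\leq h/2$, and we prove a two-sided version of it for all $p$ (Theorem \ref{tab}).

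\subsection{Structure of the article}
Section \ref{basics} fixes notation and Section \ref{anderson} constructs $\A_k$. Sections \ref{arr} and \ref{extremal} introduce the arrangements and find a distinguished alcove in each $\eps$-region. Section \ref{zeta} proves Theorem \ref{main}, and Section \ref{general} proves Theorem \ref{all}. Section \ref{tableau} concerns the rational Shi tableau.

\section{Root systems and their Weyl groups}\label{basics}
The standard facts of this section can be found in \cite[Chapters 4 and 5]{Hum}. Let $V$ be the ambient space of $\Phi$, let $\alpha_1,\ldots,\alpha_r$ be simple roots and let $\theta=\sum_{i\geq1}c_i\alpha_i$ be the highest root. The basis $\omega_1^\vee,\ldots,\omega_r^\vee$ dual to the simple roots spans the coweight lattice $\cwl$. Put $f:=[\cwl:\Q]$. Every prime dividing $f$ or some $c_i$ divides $h$ \cite[Section 8.2]{Thi}.

\subsection{Affine roots and alcoves}
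Let $\delta$ be the constant function $1$ on $V$. An \defn{affine root} is a function $a=\alpha+\ell\delta$ with $\alpha\in\Phi$ and $\ell\in\Z$, so $a(x)=\langle x,\alpha\rangle+\ell$. We write $\ar$ for the set of affine roots and $H_a$ for the zero set of $a$. With $\alpha_0:=\delta-\theta$ and $c_0:=1$ we have
\[c_0\alpha_0+\cdots+c_r\alpha_r=\delta.\]
The \defn{fundamental alcove} $\ac$ is the set on which all $\alpha_i$ are positive. An affine root is \defn{positive} if it is positive on $\ac$.

The affine Weyl group $\wa=W\ltimes\Q$ is generated by the reflections $s_i$ in the $H_{\alpha_i}$. It acts on functions by $(wa)(x)=a(w^{-1}x)$ and so fixes $\delta$. It permutes the alcoves simply transitively. The closure of $\ac$ is a fundamental domain, and the stabiliser of any of its points is generated by the $s_i$ that fix it.

An element $w$ is \defn{dominant} if $w\ac$ lies in the dominant chamber. Each coset $Ww$ has exactly one dominant element. Hence
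\begin{equation}\label{dom}
w\mapsto w^{-1}0\quad\text{is a bijection from the dominant elements to }\Q.
\end{equation}

A \defn{wall root} of an open convex polyhedron $R$ is an affine root that is positive on $R$ and vanishes on a facet of $R$. The wall roots of $w\ac$ are $w\alpha_0,\ldots,w\alpha_r$. The alcove across $H_{w\alpha_i}$ is $ws_i\ac$.

\subsection{Rank two}\label{ranktwo}
Suppose $r\geq2$ and $i\neq j$. Then $s_is_j$ has a finite order $n$. Let $s_{l_1}s_{l_2}\cdots s_{l_n}$ be the alternating word in $s_i,s_j$ with $l_1=j$. It represents the same element as the alternating word of length $n$ starting with $s_i$. The roots
\[\gamma_t:=s_{l_1}\cdots s_{l_{t-1}}\alpha_{l_t}\qquad(1\leq t\leq n)\]
satisfy $\gamma_1=\alpha_j$ and $\gamma_n=\alpha_i$. For $1<t<n$ we have $\gamma_t=x\alpha_i+y\alpha_j$ with integers $x,y\geq1$.

\section{The Anderson map}\label{anderson}
In this section the parameter is arbitrary. We follow the plan of \cite[Section 8]{Thi}, but use a coweight as base point. This makes coprimality unnecessary.

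\subsection{A simplex and a torus}
Define
\[\beta_i:=\eps\alpha_i+k_i\delta,\qquad v:=-\eps\sum_{i=1}^rk_i\omega_i^\vee,\qquad\So_k:=\{x\in V:\beta_i(x)>0\text{ for all }i\}.\]
Then $\sum_ic_i\beta_i=p\delta$, and $\beta_i(x)=\eps\langle x-v,\alpha_i\rangle$ for $i\geq1$. It follows that
\[\So_k=v+\eps p\ac.\]
We call $w\in\wa$ \defn{$k$-stable} if all $w\beta_i$ are positive, that is, if $w^{-1}\ac\subseteq\So_k$.

As $v\in\cwl$, we have $uv-v\in\Q$ for all $u\in W$. So $\wa$ acts transitively on
\[T_k:=(v+\Q)/p\Q.\]

\begin{lemma}\label{torus}
If $v=0$, then $T_k=\Q/p\Q$. If $p$ is prime to $f$, then the natural maps $T_k\to\cwl/p\cwl\leftarrow\Q/p\Q$ are $W$-set isomorphisms.
\end{lemma}
\begin{proof}
The first claim is clear. If $p$ is prime to $f$, multiplication by $p$ is injective on $\cwl/\Q$, so $p\cwl\cap\Q=p\Q$. Both maps are therefore injective. They are equivariant, and all three sets have $p^r$ elements.
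\end{proof}

Let $G\leq\wa$ be the stabiliser of $v+p\Q\in T_k$. It consists of the maps $x\mapsto u(x-v)+v+\mu$ with $u\in W$ and $\mu\in p\Q$. Thus $G$ is a copy of $\wa$, dilated by $p$ and centred at $v$, and $\So_k$ is one of its alcoves. Its reflecting hyperplanes are given by $\langle x-v,\alpha\rangle\in p\Z$. They are among those of $\wa$.

\begin{theorem}\label{and}
The \defn{Anderson map} $\A_k(w):=wv+p\Q$ is a bijection from the $k$-stable elements to $T_k$.
\end{theorem}
\begin{proof}
The map $w\mapsto wv+p\Q$ identifies $\wa/G$ with $T_k$. The alcove $w^{-1}\ac$ lies in a single alcove of $G$. So there is exactly one $g\in G$ with $(wg)^{-1}\ac\subseteq\So_k$. Hence each coset $wG$ has exactly one $k$-stable element.
\end{proof}

\subsection{Orbits and stabilisers}
Let $D_k$ be the set of dominant $w$ with $w^{-1}0\in\overline{\So_k}$. For $w\in D_k$ put
\[B_k(w):=\{w\beta_i:(w\beta_i)(0)=0\}\subseteq\Phi.\]

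\begin{proposition}\label{orbits}
The points $wv+p\Q$ with $w\in D_k$ represent each $W$-orbit of $T_k$ exactly once. The stabiliser of $wv+p\Q$ in $W$ is generated by the reflections $s_\alpha$ with $\alpha\in B_k(w)$.
\end{proposition}
\begin{proof}
The $W$-orbits of $T_k$ are the double cosets $WwG$. Through $w\mapsto w^{-1}0$ these correspond to the $G$-orbits of $\Q$, and each such orbit meets $\overline{\So_k}$ exactly once. The first claim now follows from \eqref{dom}.

Let $w\in D_k$ and $x=w^{-1}0$. Since $W$ is the stabiliser of $0$ in $\wa$, the stabiliser in question is
\[W\cap wGw^{-1}=w\operatorname{Stab}_G(x)\,w^{-1}.\]
As $x\in\overline{\So_k}$, the group $\operatorname{Stab}_G(x)$ is generated by the reflections in those $H_{\beta_i}$ that contain $x$. Finally $\beta_i(x)=(w\beta_i)(0)$.
\end{proof}

\section{Shi and Catalan arrangements with parameters}\label{arr}
In Sections \ref{arr} to \ref{zeta} the parameter is invariant. That is, there is a $\wa$-invariant function $k:\ar\to\N$ with $k(\alpha_i)=k_i$. Every affine root is conjugate to some $\alpha_i$, so this function is unique and bounded. Reflecting in $H_a$ shows that $k(-a)=k(a)$.

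For a point $o\in\overline{\ac}$ consider the finite arrangement
\[\Hy(o):=\{H_a:a\in\ar,\ |a(o)|\leq k(a)\}.\]
The \defn{Catalan arrangement} is $\cat:=\Hy(0)$. It contains the Coxeter arrangement. The \defn{Shi arrangement} is $\shi:=\Hy(o)$ for $o\in\ac$, which does not depend on the choice of $o$.

\begin{mdframed}
\textbf{Example.} Any function of root length is invariant. Write $k_l$ and $k_s$ for its values on long and short roots. Then $\shi$ consists of the hyperplanes $\langle x,\alpha\rangle=\ell$ with $\alpha\in\Phi^+$ and $-k(\alpha)<\ell\leq k(\alpha)$. Adding up the marks gives
\[p-\eps=\begin{cases}(2n-2)k_l+2k_s&\text{in type }B_n,\\6k_l+6k_s&\text{in type }F_4,\\3k_l+3k_s&\text{in type }G_2.\end{cases}\]
In type $C_n$ we have $\Q=\Z^n$, so the parity of $\ell$ in a long affine root $\pm2e_i+\ell\delta$ is also invariant. Thus $k_0$, $k_n$ and $k_s$ may be chosen independently, and $p-\eps=k_0+k_n+(2n-2)k_s$.
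\end{mdframed}

\section{Extremal alcoves}\label{extremal}
Fix $o\in\overline{\ac}$. We locate a distinguished alcove in each $\eps$-region of $\Hy(o)$ by playing a version of the numbers game. The convergence argument is that of Eriksson's polygon property \cite{Eri}.

\subsection{Moves}
Write $w\to ws_i$, and call this a \defn{move}, if $(w\beta_i)(o)<0$. Call $w$ and its alcove \defn{terminal} if there is no move from $w$. This means that $w^{-1}o\in\overline{\So_k}$. We have
\[(w\beta_i)(o)=k_i+\eps(w\alpha_i)(o)\quad\text{and}\quad(ws_i\beta_i)(o)=k_i-\eps(w\alpha_i)(o).\]
As $k(w\alpha_i)=k_i$, it follows that
\begin{equation}\label{cross}
H_{w\alpha_i}\notin\Hy(o)\iff w\to ws_i\ \text{ or }\ ws_i\to w.
\end{equation}

Let $\ell_o(w)$ be the number of affine roots that are positive on $w\ac$ and negative at $o$. It differs from the length of $w$ by at most $|\Phi^+|$. A move decreases $\ell_o$ by one if $\eps=1$, and increases it by one if $\eps=-1$.

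\begin{lemma}\label{polygon}
Suppose that $i\neq j$, $(w\beta_j)(o)<0$ and $(w\beta_i)(o)\leq0$. Then $r\geq2$. In the notation of Section \ref{ranktwo}, put $z_t:=ws_{l_1}\cdots s_{l_t}$. Then
\[w=z_0\to z_1\to\cdots\to z_{n-1}\qquad\text{and}\qquad z_{n-1}\beta_{l_n}=w\beta_i.\]
In particular, if $(w\beta_i)(o)<0$, then also $z_{n-1}\to z_n$.
\end{lemma}
\begin{proof}
If $r=1$, then $(w\beta_0)(o)+(w\beta_1)(o)=p>0$, contrary to the hypotheses. So $r\geq2$. Invariance gives $k(\gamma_t)=k_{l_t}$, and hence
\[z_{t-1}\beta_{l_t}=w\bigl(\eps\gamma_t+k(\gamma_t)\delta\bigr).\]
This equals $w\beta_j$ for $t=1$ and $w\beta_i$ for $t=n$. For $1<t<n$ write $\gamma_t=x\alpha_i+y\alpha_j$ with $x,y\geq1$. Then $k(\gamma_t)\leq\max(k_i,k_j)\leq xk_i+yk_j$, so
\[(z_{t-1}\beta_{l_t})(o)\leq x\,(w\beta_i)(o)+y\,(w\beta_j)(o)<0.\qedhere\]
\end{proof}

\begin{theorem}\label{unique}
Each $\eps$-region $R$ of $\Hy(o)$ contains exactly one terminal alcove $w_R\ac$, and no other region contains one. Every alcove of $R$ reaches $w_R\ac$ by moves. In particular $w_R$ minimises $\ell_o$ on $R$ if $\eps=1$, and maximises it if $\eps=-1$.
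\end{theorem}
\begin{proof}
Let $z$ be terminal. We show by induction on $N$ that
\begin{equation}\label{conv}
\text{if $w$ reaches $z$ in $N$ moves and $w\to w'$, then $w'$ reaches $z$ in $N-1$ moves.}
\end{equation}
For $N=0$ there is no move from $w$. Otherwise let $w\to ws_i$ be the first of the $N$ moves, and let $w'=ws_j$. We may assume that $j\neq i$. Apply Lemma \ref{polygon} once as stated and once with $i$ and $j$ exchanged. It shows that both $ws_i$ and $ws_j$ reach $z_n$ in $n-1$ moves. Now apply the induction hypothesis at each step of the path from $ws_i$ to $z_n$. It gives $N\geq n$, and that $z_n$ reaches $z$ in $N-n$ moves. So $w'$ reaches $z$ in $N-1$ moves.

By \eqref{conv}, the set of elements that reach $z$ is closed under moves and reversed moves. Any two alcoves of a region are joined by a gallery inside that region. By \eqref{cross}, the set of elements that reach $z$ is therefore exactly the set of alcoves in the region of $z$. Hence that region has no second terminal alcove. If $\eps=-1$, then $\ell_o\leq\ell_o(z)$ on this region, so it has finitely many alcoves and is bounded.

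It remains to show that an $\eps$-region has a terminal alcove. Moves stay inside the region. If $\eps=1$, they decrease $\ell_o\geq0$. If $\eps=-1$, they increase $\ell_o$ and the region has finitely many alcoves. In both cases every sequence of moves ends.
\end{proof}

For $o\in\ac$, terminal means $k$-stable. Theorems \ref{and} and \ref{unique} thus give the first bijection of Theorem \ref{main}.

\begin{corollary}\label{count}
The map $R\mapsto\A_k(w_R)$ is a bijection from the $\eps$-regions of $\shi$ to $T_k$. In particular there are $p^r$ of them.
\end{corollary}

\subsection{Outermost walls}
Now take $o=0$ and let $R$ be an $\eps$-region of $\cat$. A wall root $a$ of $R$ is \defn{outermost} if $a(0)=-\eps k(a)$. Put
\[B(R):=\{\eps a+k(a)\delta:a\text{ is an outermost wall root of }R\}\subseteq\Phi.\]
For constant $k=m\geq1$, the outermost walls of a dominant region are its floors at level $m$ if $\eps=1$, and its ceilings at level $m$ if $\eps=-1$.

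\begin{lemma}\label{walls}
We have $B(R)=\{w_R\beta_i:(w_R\beta_i)(0)=0\}$.
\end{lemma}
\begin{proof}
Suppose $(w_R\beta_i)(0)=0$ and put $a:=w_R\alpha_i$. Then $a(0)=-\eps k(a)$, so $H_a$ belongs to $\cat$. As $a$ is a wall root of an alcove in $R$, it is a wall root of $R$. Thus $w_R\beta_i=\eps a+k(a)\delta\in B(R)$.

Conversely let $\alpha=\eps a+k(a)\delta\in B(R)$. Some alcove $w\ac\subseteq R$ has $a$ as a wall root, so $\alpha=w\beta_i$ for some $i$. Among all such pairs $(w,i)$, choose one for which $w$ reaches $w_R$ in the fewest moves.

Suppose $w\neq w_R$. Then $(w\beta_j)(0)<0$ for some $j$, and $j\neq i$ because $(w\beta_i)(0)=0$. Lemma \ref{polygon} gives an element $z_{n-1}$, reached from $w$ by $n-1\geq1$ moves, with $z_{n-1}\beta_{l_n}=\alpha$. By \eqref{conv} this contradicts the choice of $(w,i)$. So $w=w_R$.
\end{proof}

\section{The zeta map}\label{zeta}
\subsection{Nonnesting parking functions}
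For a dominant $\eps$-region $R$ of $\cat$, let $W_R$ be the group generated by the $s_\alpha$ with $\alpha\in B(R)$. A \defn{$k$-nonnesting parking function} is a pair
\[[u,R]:=(uW_R,R),\]
where $u\in W$ and $R$ is such a region. We write $\park^{(k)}$ for the set of these pairs. The group $W$ acts by $u'[u,R]=[u'u,R]$.

\begin{theorem}\label{gamma}
The map
\[\Gamma_k:\park^{(k)}\to T_k,\qquad[u,R]\mapsto uw_Rv+p\Q\]
is a well-defined isomorphism of $W$-sets.
\end{theorem}
\begin{proof}
Each region of $\cat$ lies in a chamber. So by Theorem \ref{unique} with $o=0$, the map $R\mapsto w_R$ is a bijection from the dominant $\eps$-regions to $D_k$. Lemma \ref{walls} says that $B(R)=B_k(w_R)$. By Proposition \ref{orbits}, the points $w_Rv+p\Q$ represent the orbits of $T_k$ and have stabilisers $W_R$.
\end{proof}

The \defn{zeta map} is $\zeta_k:=\Gamma_k^{-1}$. It has a direct description. Given $y\in T_k$, let $w=\A_k^{-1}(y)$ and write $w=uw'$ with $u\in W$ and $w'$ dominant. Then $w'^{-1}0=w^{-1}0\in\overline{\So_k}$, so $w'\in D_k$. Hence
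\[\zeta_k(y)=[u,R],\quad\text{where $R$ is the region of $\cat$ containing $w'\ac$.}\]
To invert $\zeta_k$, start from any alcove of $R$ and make moves in any order until $w_R$ is reached.

\begin{mdframed}
\textbf{Example.} Take type $C_2$ with $k=(1,0,1)$ and $\eps=1$. Then $p=3$, which is not of the form $4m+1$. The lines $x_1=\frac12$ and $x_2=\frac12$ cut the chamber $x_1>x_2>0$ into three regions. We have $v=(-\frac12,-\frac12)$, and Lemma \ref{torus} identifies $T_k$ with $(\Z/3\Z)^2$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$R$ & $w_R$ & $B(R)$ & $\Gamma_k([e,R])$ & orbit size\\\hline
$x_1<\frac12$ & $e$ & $e_1-e_2$ & $(1,1)$ & $4$\\
$x_2<\frac12<x_1$ & $s_0$ & $2e_1$ & $(0,1)$ & $4$\\
$\frac12<x_2$ & $s_0s_1s_0$ & $e_1-e_2,\ 2e_2$ & $(0,0)$ & $1$
\end{tabular}
\end{center}
The arrangement $\shi$ consists of the four lines $x_i=0$ and $x_i=\frac12$. It has $9$ regions.
\end{mdframed}

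\subsection{Comparison with the Fu\ss-Catalan level}
\begin{proof}[Proof of Theorem \ref{main}]
After Corollary \ref{count} and Theorem \ref{gamma}, only the last assertion remains. Let $k=(m,\ldots,m)$ and $\eps=1$, so that $p=mh+1$. The $\beta_i$ are then the affine roots of height $p$. So $k$-stable means $p$-stable, and $\So_k$ is the Sommers region.

Thiel's Anderson map is $w\mapsto wy+p\Q$, where $y$ is the vertex of $\So_k$ that lies in $\Q$ \cite[Section 8]{Thi}. Either $y=v$, or $y=v+\frac{p}{c_j}\omega_j^\vee$ for some $j$. In the second case $y-v\in\cwl$ forces $c_j\mid p$, so $c_j=1$. In both cases $y-v\in p\cwl$, and therefore $wy-wv\in p\cwl$ for all $w\in\wa$. The two Anderson maps thus agree under Lemma \ref{torus}.

The dominant regions of $\cat$ are those of the $m$-Shi arrangement, and $w_R\ac$ is the minimal alcove of $R$. These regions correspond to geometric chains of $m$ order filters. Under this correspondence, floors at level $m$ are the indecomposable elements of rank $m$ \cite[Theorems 3.6 and 3.11]{Ath}. So $\park^{(k)}=\park^{(m)}$. Thiel's zeta map is the inverse of $[u,R]\mapsto uw_Ry+p\Q$ \cite[Section 15]{Thi}, and this map is $\Gamma_k$ by the previous paragraph.
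\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
We use the example of Section \ref{arr} and Lemma \ref{torus}. In type $B_n$ take $\eps=1$, $k_l=0$ and $k_s=(p-1)/2$. Here $f=2$ is prime to $p$. In type $C_n$ take $\eps=1$ and $k=(p-1,0,\ldots,0)$, so that $v=0$. In types $F_4$ and $G_2$ we have $f=1$. Choose $\eps\equiv p$ modulo $6$ or $3$ respectively, and solve for $k_l+k_s$. Finally, types $B_n$ and $D_n$ have the same coroot lattice, and $W(D_n)\leq W(B_n)$.
\end{proof}

\section{Arbitrary parameters}\label{general}
Let $\eps=1$ and let $k\in\N^{r+1}$ be arbitrary. Fix an integer $M\geq1$ with $M\geq k_i$ for all $i$. We identify a geometric chain of $M$ order filters with its dominant region $R$ in the $M$-Shi arrangement, as in \cite[Theorem 3.6]{Ath}. Let $w_R\ac$ be the minimal alcove of $R$.

By \cite[Theorem 3.11]{Ath}, a root $\alpha$ is an indecomposable element of rank $\ell\geq1$ of the chain exactly when $\alpha-\ell\delta$ is a wall root of $w_R\ac$. In that case $\alpha-\ell\delta=w_R\alpha_i$ for a unique $i$, which we call the \defn{class} of $\alpha$. For $M=1$ this labelling of the elements of an antichain appears in \cite{PanG,Som}.

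Call $R$ \defn{$k$-admissible} if, for each $i$, every indecomposable element of class $i$ has rank at most $k_i$. For such $R$, let $W_R$ be generated by the $s_\alpha$ for which $w_R\alpha_i=\alpha-k_i\delta$ for some $i$. Define
\[\park^{(k)}:=\{(uW_R,R):u\in W,\ R\text{ is $k$-admissible}\}.\]

\begin{proof}[Proof of Theorem \ref{all}]
Apply Theorem \ref{unique} to the constant parameter $M$, with $o=0$. It shows that $R\mapsto w_R$ is a bijection from geometric chains to $D_{(M,\ldots,M)}$. This set contains $D_k$, because $\So_k\subseteq\So_{(M,\ldots,M)}$.

We have $w_R\in D_k$ exactly when $(w_R\alpha_i)(0)\geq-k_i$ for all $i$. The inequality is automatic if $(w_R\alpha_i)(0)\geq0$. Otherwise $w_R\alpha_i=\alpha-\ell\delta$ with $\ell\geq1$, where $\alpha$ is positive because $w_R$ is dominant, and the inequality reads $\ell\leq k_i$. So the admissible chains correspond to $D_k$. Moreover $W_R$ is generated by the reflections in $B_k(w_R)$. By Proposition \ref{orbits},
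\[(uW_R,R)\mapsto uw_Rv+p\Q\]
is a $W$-set isomorphism $\park^{(k)}\to T_k$. Let $\zeta_k$ be its inverse.

If $k$ is invariant, send each admissible $R$ to the region of $\cat$ that contains it. This preserves $w_R$, and it preserves $W_R$ by Lemma \ref{walls}. So the two definitions of $\zeta_k$ agree. Finally, the parameter $k=(p-1,0,\ldots,0)$ has $v=0$ and $T_k=\Q/p\Q$.
\end{proof}

In each type the marks take all values from $1$ to their maximum. So every integer from $0$ to $h$ is a sum of marks over a set of indices. Every $p$ therefore arises from a vector $k$ whose entries take at most two consecutive values. For $p$ prime to $h$, the torus $\Q/p\Q$ has $\prod_j\frac{p+e_j}{1+e_j}$ orbits, where the $e_j$ are the exponents \cite[Section 7.4]{Hai}. Taking $M=1$ gives the following.

\begin{corollary}
Let $K\subseteq\{0,\ldots,r\}$ and suppose that $p=1+\sum_{i\in K}c_i$ is prime to $h$. The antichains of the root poset all of whose elements have class in $K$ are counted by the rational Catalan number $\prod_j\frac{p+e_j}{1+e_j}$.
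\end{corollary}

\begin{mdframed}
\textbf{Example.} In type $E_8$, let $K$ consist of the node of mark $6$. Then $p=7$, and $39$ antichains index the orbits of $\Q/7\Q$.
\end{mdframed}

\section{The rational Shi tableau}\label{tableau}
Let $p=mh+b$ be prime to $h$, with $0<b<h$. The height of $\alpha+\ell\delta$ is $\h(\alpha)+\ell h$. An element $w$ is \defn{$p$-stable} if it sends every affine root of height $p$ to a positive root.

Let $w$ be dominant and $p$-stable. Put $X_\alpha:=\h(w^{-1}\alpha)$ for $\alpha\in\Phi$. This function is additive, is positive on $\Phi^+$, and determines $w$. Its values are not divisible by $h$. Write
\[X_\alpha=hq_\alpha+\res(\alpha)\quad\text{with}\quad0<\res(\alpha)<h.\]
Then $(q_\alpha)_{\alpha\in\Phi^+}$ is the address of $w\ac$, so it also determines $w$.

Consider the integers $\ell$ with $0<X_\alpha+\ell h<p$. Let $t_\alpha$ count those for which $\alpha+\ell\delta$ is negative, and let $t^*_\alpha$ count those for which it is positive. We have $t_\alpha=0$ for negative $\alpha$. The family $(t_\alpha)_{\alpha\in\Phi^+}$ is the rational Shi tableau of \cite{Sul}. Note that
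\begin{equation}\label{sum}
t_\alpha+t^*_\alpha=\begin{cases}m+1&\text{if }\res(\alpha)<b,\\m&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{simple}
For $i\geq1$ we have $X_{\alpha_i}\leq p$, and hence $t_{\alpha_i}=q_{\alpha_i}$.
\end{lemma}
\begin{proof}
The Sommers region is bounded \cite[Section 8.2]{Thi}, so the roots with $\res(\alpha)=b$ positively span $V$. One of them, say $\alpha$, has a positive coefficient of $\alpha_i$. Choose $\ell$ with $X_\alpha+\ell h=p$. Stability gives $\ell\geq0$, so $X_{\alpha_i}\leq X_\alpha\leq p$.
\end{proof}

\begin{theorem}\label{tab}
Let $w$ be dominant and $p$-stable.
\begin{enumerate}
\item The pair $(t,t^*)$ determines $w$.
\item If $p\leq h/2$, then $t$ alone determines $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $b=1$, then $t_\alpha=\min(q_\alpha,m)$ for $\alpha\in\Phi^+$. This determines the $m$-Shi region of $w$, and so determines $w$ by Theorem \ref{unique}.

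Let $b>1$ and put $\Theta_j:=\{\alpha:\res(\alpha)\leq j\}$. By \eqref{sum} we know $\Theta_{b-1}$, and hence also $\Theta_{h-b}=-(\Phi\setminus\Theta_{b-1})$. So we know $\Theta_j$ for some $j$ with $1\leq j<h/2$. An affine root of height $x$ with $1<x<h$ is the sum of affine roots of heights $1$ and $x-1$. On the other hand, a root that is the sum of two elements of $\Theta_j$ has residue between $2$ and $2j<h$. Thus the roots of residue $1$ are exactly the elements of $\Theta_j$ that are not such sums. They generate the root lattice, so they determine all residues. Lemma \ref{simple} now gives $X_{\alpha_i}=ht_{\alpha_i}+\res(\alpha_i)$.

(2) Here $m=0$. So $t_\alpha=1$ if $q_\alpha\geq1$ and $\res(\alpha)<p$, and $t_\alpha=0$ otherwise. We recover $q_\alpha$ by induction on $\h(\alpha)$, starting from $q_{\alpha_i}=0$.

Let $\alpha$ be positive and not simple. Let $q$ be the largest value of $q_\gamma$ over the positive roots $\gamma$ of the form $\alpha-\alpha_i$. For each such $\gamma$, Lemma \ref{simple} gives $X_\gamma<X_\alpha\leq X_\gamma+p$. Hence $q_\alpha\in\{q,q+1\}$.

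If $q_\alpha=q+1$, then $\res(\alpha)<p$, so $t_\alpha=1$. Every $\gamma$ as above then has $q_\gamma=q$ and $\res(\gamma)>h-p\geq p$, so $t_\gamma=0$. If instead $q_\alpha=q$ and $t_\alpha=1$, then $q\geq1$. A root $\gamma$ as above with $q_\gamma=q$ then has $\res(\gamma)<\res(\alpha)<p$, so $t_\gamma=1$. Thus $q_\alpha=q+1$ exactly when $t_\alpha=1$ and all these $t_\gamma$ vanish.
\end{proof}

\section{Outlook}
In types $E_6$, $E_7$ and $E_8$, Theorem \ref{main} reaches only $p\equiv\pm1\pmod h$. For other $p$ we do not know an arrangement whose regions model $\Q/p\Q$. A description of the class of an indecomposable element in terms of the root poset alone would make Theorem \ref{all} fully combinatorial. We have also not been able to remove $t^*$ from Theorem \ref{tab}(1), which is what Sulzgruber's conjecture asks for.

\begin{thebibliography}{MTW}

\bibitem[AT]{AT} T.~Abe and H.~Terao, \emph{The freeness of Shi--Catalan arrangements}, European J. Combin. 32 (2011), arXiv:1012.5884.

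\bibitem[ARR]{ARR} D.~Armstrong, V.~Reiner and B.~Rhoades, \emph{Parking spaces}, Adv. Math. 269 (2015), arXiv:1204.1760.

\bibitem[Ath]{Ath} C.~A. Athanasiadis, \emph{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[ATz]{ATz} C.~A. Athanasiadis and E.~Tzanaki, \emph{On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements}, J. Algebraic Combin. 23 (2006).

\bibitem[CP]{CP} P.~Cellini and P.~Papi, \emph{ad-Nilpotent ideals of a Borel subalgebra II}, J. Algebra 258 (2002).

\bibitem[Eri]{Eri} K.~Eriksson, \emph{Strong convergence and the polygon property of 1-player games}, Discrete Math. 153 (1996).

\bibitem[GMV]{GMV} E.~Gorsky, M.~Mazin and M.~Vazirani, \emph{Affine permutations and rational slope parking functions}, Trans. Amer. Math. Soc. 368 (2016), arXiv:1403.0303.

\bibitem[Hai]{Hai} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. 3 (1994).

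\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[MTW]{MTW} J.~McCammond, H.~Thomas and N.~Williams, \emph{Fixed points of parking functions}, arXiv:1901.02906.

\bibitem[Pa1]{PanG} D.~I. Panyushev, \emph{Ad-nilpotent ideals of a Borel subalgebra: generators and duality}, J. Algebra 274 (2004), arXiv:math/0303107.

\bibitem[Pa2]{PanS} D.~I. Panyushev, \emph{Short antichains in root systems, semi-Catalan arrangements, and $B$-stable subspaces}, European J. Combin. 25 (2004), arXiv:math/0304380.

\bibitem[Rho]{Rho} B.~Rhoades, \emph{Parking structures: Fuss analogs}, J. Algebraic Combin. 40 (2014), arXiv:1205.4293.

\bibitem[Shi]{Shi} J.-Y. Shi, \emph{Sign types corresponding to an affine Weyl group}, J. London Math. Soc. 35 (1987).

\bibitem[Som]{Som} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel subalgebra}, Canad. Math. Bull. 48 (2005).

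\bibitem[Sul]{Sul} R.~Sulzgruber, \emph{Rational Shi tableaux and the skew length statistic}, arXiv:1512.04320.

\bibitem[ST]{ST} R.~Sulzgruber and M.~Thiel, \emph{On parking functions and the zeta map in types B, C and D}, Electron. J. Combin. 25 (2018), P1.8.

\bibitem[Thi]{Thi} M.~Thiel, \emph{From Anderson to zeta}, Adv. in Appl. Math. 81 (2016), arXiv:1504.07363.

\bibitem[TW]{TW} H.~Thomas and N.~Williams, \emph{Sweeping up zeta}, Selecta Math. 24 (2018).

\end{thebibliography}

\end{document}
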